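\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result*}{Result}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathscr{M}_c^d}
\newcommand{\saus}{\mathscr{S}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1:}}

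\title{Brownian particles controlled by their occupation measure:\\ rough costs and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Béthencourt, Catellier and Tanré solved a linear-quadratic control problem for Brownian particles in $\R^d$ whose costs are smooth functions of the occupation measure. We show that an optimal feedback exists for all Borel costs of finite entropy. We then find, in every dimension, the exact moduli of continuity in the measure variable which guarantee that this feedback is continuous, and those which guarantee that the value function solves the Hamilton-Jacobi-Bellman equation classically. The critical Hölder exponents are $1/3$ and $2/3$ for $d\geq2$, with a logarithmic correction in the plane, and $1/5$ and $3/5$ for $d=1$. Finally, we maximize the volume of the sausage of the particles without smoothing it.\\[3pt]
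\textit{Keywords:} Stochastic optimal control, Occupation measure, Hamilton-Jacobi-Bellman equations, Regeneration, Föllmer drift, Wiener sausage.\\[3pt]
\textit{MSC2020 AMS classification: 93E20, 49L12, 60J55, 60J65}
\end{abstract}

\section{Introduction}

We study $n$ Brownian particles in $\R^d$ whose drifts are chosen to minimize a cost depending on the places they have visited. Let $B=(B^1,\dots,B^n)$ be a Brownian motion in $(\R^d)^n$. A control $\alpha$ produces the positions and the occupation measure
\[
 X_t^{k,\alpha}=\int_0^t\alpha_s^k\,\dr s+B_t^k,\qquad \mu_t^\alpha=\sum_{k=1}^n\int_0^t\delta_{X_s^{k,\alpha}}\,\dr s .
\]
The pair $(\mu^\alpha,X^\alpha)$ lives in $\E=\M\times(\R^d)^n$, where $\M$ is the set of compactly supported finite measures on $\R^d$. Given $T>0$ and $f,g:\E\to\R$, the problem is to find
\begin{equation}\label{problem}
 \inf_\alpha\ \EE\Big[g(\mu_T^\alpha,X_T^\alpha)+\int_0^Tf(\mu_s^\alpha,X_s^\alpha)\,\dr s+\frac12\int_0^T|\alpha_s|^2\,\dr s\Big].
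\end{equation}
It was introduced by Béthencourt, Catellier and Tanré \cite{BCT}. They show that the value function $c$ is a classical solution of the Hamilton-Jacobi-Bellman (HJB) equation. Their main theorem \cite[Theorem 20]{BCT} states that the equation driven by the continuous feedback $-\nabla_xc$ has a weak solution, which is optimal and has a Gibbs law. For this, $f$ and $g$ must have two bounded continuous derivatives in both variables, and the derivatives in the measure must themselves be smooth in space.

We determine how much regularity each of these conclusions requires. Let $\omega$ be a concave modulus of continuity. For $q\in\{1,2\}$, consider the condition
\begin{equation}\label{Dq}\tag{$\mathrm D_q$}
 \int_0^1\omega(\ell)\,h_q(\ell)\,\frac{\dr\ell}{\ell}<\infty,\qquad\text{where}\quad
 h_q(\ell)=\begin{cases}
 \ell^{-(2q-1)/5}&\text{if }d=1,\\
 \ell^{-q/3}\,\big(\log(\e/\ell)\big)^{-(3-q)/6}&\text{if }d=2,\\
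 \ell^{-q/3}&\text{if }d\geq3.
 \end{cases}
\end{equation}
Theorems \ref{thm_borel} and \ref{thm_main} can be summarized as follows.

\begin{result*}
For all Borel costs of finite entropy, there is an optimal Borel feedback $\alpha^*(t,\nu,x)$, which does not depend on the initial condition. Consider next all costs with $f$ bounded and $g$ of linear growth which have modulus $\omega$ in the measure variable, for the bounded Lipschitz distance.
\begin{enumerate}[label=(\roman*)]
 \item All these costs admit an optimal feedback which is continuous on $[0,T)\times\E$ if and only if $(\mathrm D_1)$ holds. In that case $\alpha^*=-\nabla_xc$.
 \item The value function is a classical solution of the HJB equation for all these costs with $f$ Hölder continuous in $x$ if and only if $(\mathrm D_2)$ holds.
\end{enumerate}
\end{result*}

For $\omega(\ell)=\ell^\beta$, the two conditions read $\beta>1/3$ and $\beta>2/3$ when $d\geq2$, and $\beta>1/5$ and $\beta>3/5$ when $d=1$. If $\omega(\ell)=\ell^{1/3}|\log\ell|^{-p}$ near $0$, then $(\mathrm D_1)$ reads $p>1$ when $d\geq3$ and $p>2/3$ when $d=2$. The costs of \cite{BCT} are Lipschitz, so they satisfy both conditions. As in \cite{BCT}, optimal trajectories are weak solutions. We do not study pathwise uniqueness.

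Let us place this among earlier works. The calculus of the pair $(\mu,X)$ was developed by Tissot-Daguette \cite{Tissot} and in \cite{BCT}. Soner, Tissot-Daguette and Zhang \cite{STZ} treat much more general controlled dynamics with Lipschitz data. They characterize the value function as a viscosity solution, which does not give its differentiability. For path-dependent equations, Bouchard, Loeper and Tan \cite{BLT} obtain a first vertical derivative from data of class $C^{1+\alpha}$. Bouchard and Tan \cite{BT} obtain classical solutions from Hölder data when the past enters through one linear functional. They use a finite-dimensional transition density, which is not available here.

Several of our tools are classical. The statement on Borel costs is deduced from Föllmer's construction of the drift of a measure of finite entropy and his description of it as a forward derivative \cite{Follmer}, see also Lehec \cite{Lehec}. The exponents $1/3$ and $2/3$ reflect the scaling of Kolmogorov's operator, as in Lunardi \cite{Lunardi}. For $d\geq3$, the sufficiency of \eqref{Dq} follows by adapting the perturbative proof of Schauder estimates, for which we refer to Wang \cite{Wang}.

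The main new point is that this scaling does not give the right answer in the recurrent dimensions. A particle returns many times near its starting point, and the occupation measure forgets the order of the resulting excursions. The first excursion, which alone carries the information on the starting point, is therefore hidden among the others. Proposition \ref{prop_rec} turns this into a gradient estimate by means of the regeneration technique of Athreya and Ney \cite{AN} and Nummelin \cite{Nummelin}. Proposition \ref{prop_lower} shows that nothing more can be gained.

The example motivating \cite{BCT} is the maximization of the volume of the sausage of the particles. This cost is discontinuous, and \cite[Theorem 23]{BCT} proves that the optimal trajectories for smoothed costs converge in law. We show in Theorem \ref{thm_sausage} that the limit is optimal for the true volume, and we identify its drift. Each particle follows the mean force exerted by a unit pressure on the uncovered boundary of its future sausage.

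\subsection*{Plan of the paper}

Section \ref{sec2} introduces the classes of functions that we use. In Section \ref{sec3}, we prove derivative estimates for the semigroup of the uncontrolled process and show that they are optimal. The control problem is solved in Section \ref{sec4}, and the sausage is treated in Section \ref{sec5}.

\section{Rough functions on the space of measures}\label{sec2}

\subsection{Distances and scales}

The weak topology of $\M$ is separable, and it is induced by the bounded Lipschitz norm
\[
 \|\nu-\nu'\|=\sup\{\langle\nu-\nu',\varphi\rangle:\ |\varphi|\leq1,\ \varphi\text{ is $1$-Lipschitz}\}.
\]
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:\R_+\to\R_+$ which vanishes exactly at $0$. For $r\in(0,1]$, set
\[
 N(r)=1/r\ \text{ if }d=1,\qquad N(r)=\log(\e/r)\ \text{ if }d=2,\qquad N(r)=1\ \text{ if }d\geq3 .
\]
This is comparable to $\sum_{1\leq l\leq r^{-2}}l^{-d/2}$, and counts the visits of a particle to a ball of radius $r$ around its starting point. For $j\geq0$, let
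\[
 r_j=2^{-j},\qquad \ell_j=r_j^3N(r_j)^{1/2},\qquad \lambda_j=\omega(\ell_j)/\ell_j .
\]
Since $N(r)\leq N(r/2)\leq2N(r)$, we have $1/8\leq\ell_{j+1}/\ell_j\leq1/4$ and $\lambda_j\leq\lambda_{j+1}\leq8\lambda_j$. Moreover $h_q(\ell_j)$ is comparable to $r_j^{-q}N(r_j)^{-1/2}=r_j^{3-q}/\ell_j$. Therefore
\begin{equation}\label{series}
 \eqref{Dq}\quad\Longleftrightarrow\quad\sum_{j\geq0}\lambda_jr_j^{3-q}<\infty .
\end{equation}
In particular, $(\mathrm D_2)$ implies $(\mathrm D_1)$.

\subsection{Lipschitz approximation}

Fix $\kappa\geq0$ and $\eta\in(0,1]$, and let $w(x)=\e^{\kappa|x|}$. Constants $C$ may change from line to line and depend only on $d,n,T,\kappa,\eta$ and $\omega$.

\begin{definition}
Let $\phi:\E\to\R$ be a Borel function with $|\phi(\nu,x)|\leq Aw(x)$. We write
\begin{enumerate}[label=(\roman*)]
 \item $\phi\in\Lip(A,L)$ if $|\phi(\nu,x)-\phi(\nu',x)|\leq Lw(x)\|\nu-\nu'\|$ for all $\nu,\nu',x$;
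 \item $\phi\in\mathrm C^\omega(A)$ if $|\phi(\nu,x)-\phi(\nu',x)|\leq Aw(x)\,\omega(\|\nu-\nu'\|)$ for all $\nu,\nu',x$;
 \item $\phi\in\mathrm C^{\omega,\eta}(A)$ if $\phi\in\mathrm C^\omega(A)$ and each $\phi(\nu,\cdot)/w$ is $\eta$-Hölder with constant $A$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_approx}
For $\phi\in\mathrm C^\omega(A)$ and $j\geq0$, there is $\phi_j\in\Lip(A,A\lambda_j)$ such that $0\leq\phi-\phi_j\leq A\omega(\ell_j)w$. If $\phi\in\mathrm C^{\omega,\eta}(A)$, then each $\phi_j(\nu,\cdot)/w$ is $\eta$-Hölder with constant $A$.
\end{proposition}

\begin{proof}
Set $\phi_j(\nu,x)=w(x)\inf_{\nu'}\{\phi(\nu',x)/w(x)+A\lambda_j\|\nu-\nu'\|\}$. The infimum can be taken over a countable dense set, so $\phi_j$ is Borel. Infima preserve Lipschitz and Hölder constants, and $-Aw\leq\phi_j\leq\phi$. The bound on $\phi-\phi_j$ follows from $\omega(a)\leq\omega(\ell_j)+\lambda_ja$, which holds for all $a\geq 0$ by concavity.
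\end{proof}

\section{Smoothing and occupation measures}\label{sec3}

For $x\in(\R^d)^n$, let $\bd_x=\sum_k\delta_{x^k}$ and $\theta_s^x=\int_0^s\bd_{x+B_\sigma}\dr\sigma$. The semigroup of the uncontrolled process and the heat semigroup are
\[
 P_s\phi(\nu,x)=\EE[\phi(\nu+\theta_s^x,x+B_s)],\qquad H_sv(x)=\EE[v(x+B_s)].
\]
The operators $\nabla$, $\Delta$ and $H_s$ always act on the position, with the measure held fixed. For $s\leq T$, the operator $P_s$ maps $\Lip(A,L)$ into $\Lip(CA,CL)$.

\subsection{Freezing the beginning of the path}

\begin{proposition}\label{prop_freeze}
Let $\phi\in\Lip(A,L)$. Then $P_s\phi$, $\nabla P_s\phi$ and $\nabla^2P_s\phi$ exist and are continuous on $(0,T]\times\E$. For $0<r\leq\sqrt s$ and $q\in\{1,2\}$,
\begin{equation}\label{freeze}
 \Big|\nabla^qP_s\phi(\nu,y)-\nabla^qH_{r^2}\big[P_{s-r^2}\phi(\nu+r^2\bd_y,\cdot)\big](y)\Big|\leq CLw(y)r^{3-q}.
\end{equation}
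Moreover, for $0\leq\varepsilon<s$,
\begin{align}
 \EE[B_\varepsilon\,\phi(\nu+\theta_s^x,x+B_s)]&=\int_0^\varepsilon P_\sigma\nabla P_{s-\sigma}\phi(\nu,x)\,\dr\sigma,\label{id1}\\
 P_s\phi(\nu,x)-P_{s-\varepsilon}\phi(\nu+\varepsilon\bd_x,x)&=\frac12\int_0^\varepsilon\Delta P_{s-\sigma}\phi(\nu+\sigma\bd_x,x)\,\dr\sigma.\label{id2}
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1:} we prove differentiability and \eqref{freeze}. We have $\|\theta_\tau^x-\tau\bd_y\|\leq n\tau(|x-y|+\sup_{\sigma\leq\tau}|B_\sigma|)$. Hence, if $\psi$ is any of the functions $P_\sigma\phi$ with $0\leq\sigma\leq T$,
\begin{equation}\label{basic}
 \big|P_\tau\psi(\nu,x)-H_\tau[\psi(\nu+\tau\bd_y,\cdot)](x)\big|\leq CLw(x)\,\tau(\sqrt\tau+|x-y|).
\end{equation}
Fix $s,\nu,y$ and set $v_\tau=H_\tau[P_{s-\tau}\phi(\nu+\tau\bd_y,\cdot)]$. By \eqref{basic}, $v_\tau\to P_s\phi(\nu,\cdot)$ as $\tau\to0$. With $\psi=P_{s-4\tau}\phi$,
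\[
 v_\tau-v_{4\tau}=H_\tau\Big[P_{3\tau}\psi(\nu+\tau\bd_y,\cdot)-H_{3\tau}[\psi(\nu+4\tau\bd_y,\cdot)]\Big].
\]
Let $\rho_j=2^{-j}r$ and $R_j=v_{\rho_{j+1}^2}-v_{\rho_j^2}$, so that $P_s\phi(\nu,\cdot)=v_{r^2}+\sum_{j\geq0}R_j$. Differentiating the outer heat kernel and using \eqref{basic}, we get
\[
 |\nabla^iR_j(x)|\leq CLw(x)\rho_j^{2-i}(\rho_j+|x-y|),\qquad 0\leq i\leq3 .
\]
Thus $\sum_j\nabla R_j$ converges locally uniformly, and $\sum_j|\nabla^qR_j(y)|\leq CLw(y)r^{3-q}$. If $h=|x-y|\leq1$, then
\[
 |\nabla R_j(x)-\nabla R_j(y)-\nabla^2R_j(y)(x-y)|\leq CLw(y)\,h\,(h\wedge\rho_j).
\]
Here we use the third derivative when $\rho_j\geq h$, and bound the three terms separately otherwise. The sum over $j$ of the right-hand side is $o(h)$. So $\nabla P_s\phi(\nu,\cdot)$ is differentiable at $y$, with derivative $\nabla^2v_{r^2}(y)+\sum_j\nabla^2R_j(y)$, and \eqref{freeze} follows.

\step{2} we prove continuity. Taking $r=\sqrt s$ in \eqref{freeze} gives $|\nabla^qP_s\phi|\leq C(L+As^{-q/2})w$. Writing $P_{s+\varepsilon}=P_\varepsilon P_s$, we deduce that $|P_{s+\varepsilon}\phi-P_s\phi|\leq C(L+As^{-1/2})\sqrt\varepsilon\,w$. Hence $P_s\phi$ is jointly continuous. By dominated convergence, the second term in \eqref{freeze} is then continuous in $(s,\nu,y)$ for $s>r^2$. It converges locally uniformly to $\nabla^qP_s\phi$ as $r\to0$.

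\step{3} we prove the identities. In each, the left-hand side is continuous in $\varepsilon$ and vanishes at $0$, and the integrand is continuous. It is enough to compute right derivatives. Let $\psi=P_{s-\varepsilon-\tau}\phi$. The increment of the left-hand side of \eqref{id1} between $\varepsilon$ and $\varepsilon+\tau$ is obtained by applying $P_\varepsilon$ to the function
\begin{align*}
 \EE[B_\tau\psi(\nu+\theta_\tau^x,x+B_\tau)]&=\tau\nabla H_\tau[\psi(\nu+\tau\bd_x,\cdot)](x)+O(L\tau^2w(x))\\
 &=\tau\nabla P_{s-\varepsilon}\phi(\nu,x)+O(L\tau^2w(x)),
\end{align*}
where we used \eqref{freeze}. This proves \eqref{id1}. For \eqref{id2}, we may assume that $\varepsilon=0$ after changing $s$ and $\nu$. By \eqref{basic}, the heat equation and Step 2,
\[
 P_s\phi(\nu,x)=H_\tau[\psi(\nu+\tau\bd_x,\cdot)](x)+O(\tau^{3/2})=\psi(\nu+\tau\bd_x,x)+\frac\tau2\Delta P_s\phi(\nu,x)+o(\tau).\qedhere
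\]
\end{proof}

\subsection{Exchanging excursions}

The next estimate is the core of the article.

\begin{proposition}\label{prop_rec}
Let $\phi\in\Lip(A,L)$, $q\in\{1,2\}$ and $0<r^2\leq s\leq T$. Then
\[
 |\nabla^qP_s\phi|\leq Cw\,r^{-q}\Big(Lr^3+\frac{A}{N(r/\sqrt s)^{1/2}}\Big).
\]
\end{proposition}

\begin{proof}
For $d\geq3$ this follows from \eqref{freeze}, so let $d\leq2$. Write $\bar N=N(r/\sqrt s)$ and $s'=s-r^2$. Let $D\subset\R^d$ be the ball of radius $r$ centered at $0$, and let $m$ be the Lebesgue measure.

Fix $(\nu,x)\in\E$, a particle $k$, and a Borel function $\xi:D\to[-1,1]$ with zero integral. Let $Y_0$ be uniform on $D$ and independent of $B$. Let $x'$ be the point $x$ with $x^k$ replaced by $x^k+Y_0$, and set
\[
 \Phi=\phi(\nu+\theta_{s'}^{x'},x'+B_{s'}),\qquad \bar w=w(x'+B_{s'}).
\]
Note that $\|\bar w\|_{L^6}\leq Cw(x)$. We first show that
\begin{equation}\label{osc}
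 \big|\EE[\xi(Y_0)P_{s'}\phi(\nu,x')]\big|=\big|\EE[\xi(Y_0)\Phi]\big|\leq Cw(x)\big(Lr^3+A\bar N^{-1/2}\big).
\end{equation}

\step{1} we cut the path of particle $k$ into independent blocks. Let $Y_l=Y_0+B^k_{lr^2}$, and let $p$ be the density of $B^k_{r^2}$. For $v\in[0,1]$, the position of the particle at time $(l+v)r^2$ is
\begin{equation}\label{piece}
 x^k+(1-v)Y_l+vY_{l+1}+b^l_v,
\end{equation}
where the Brownian bridges $b^l$ are i.i.d.\ and independent of $(Y_l)_{l\geq0}$. There is $\epsilon_0>0$, depending only on $d$, such that $p(y'-y)\geq\epsilon_0/m(D)$ for $y,y'\in D$. Using independent uniform variables, mark each index $l\geq1$ with probability
\[
 \frac{\epsilon_0\,\bm1_D(Y_{l-1})\bm1_D(Y_l)}{m(D)\,p(Y_l-Y_{l-1})}.
\]
Given the walk and the marks up to $l-1$, the index $l$ is marked with probability $\epsilon_0\bm1_D(Y_{l-1})$. Given in addition that it is marked, $Y_l$ is uniform on $D$. Since the walk is recurrent, there are infinitely many marked indices $\sigma_1<\sigma_2<\cdots$. With $\sigma_0=0$, the blocks
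\[
 \mathcal B_i=\big((Y_l,b^l):\ \sigma_{i-1}\leq l<\sigma_i\big),\qquad i\geq1,
\]
are therefore i.i.d.\ and independent of the other particles. The variables $\xi_i=\xi(Y_{\sigma_{i-1}})$ are i.i.d.\ and centered.

\step{2} we count the blocks. Let $M=\lfloor s/r^2\rfloor$ and $K=\max\{i\geq0:\sigma_i<M\}$, so that $\sigma_Kr^2\leq s'$. Since $\PP(Y_l\in D)\geq(l+1)^{-d/2}/C$, we have
\[
 \EE[K+1]=1+\epsilon_0\sum_{l=0}^{M-2}\PP(Y_l\in D)\geq\bar N/C .
\]
Wald's identity for the stopping time $K+1$ and the truncated lengths $(\sigma_i-\sigma_{i-1})\wedge M$ gives $\EE[K+1]\,\EE[\sigma_1\wedge M]\leq2M$. By Markov's inequality, for $i\geq1$,
\begin{equation}\label{fewblocks}
 \PP(K<i)=\PP(\sigma_i\geq M)\leq\frac{i\,\EE[\sigma_1\wedge M]}{M}\leq\frac{Ci}{\bar N}.
\end{equation}

\step{3} we exchange two blocks. Let $1\leq i\leq j$. Exchanging $\mathcal B_1$ and $\mathcal B_i$ preserves the law of the sequence of blocks and the event $\{K=j\}=\{\sigma_j<M\leq\sigma_{j+1}\}$. On this event, it does not change the path after time $\sigma_jr^2$, and in particular the position at time $s'$.

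Before time $\sigma_jr^2$, the pieces \eqref{piece} are permuted. A piece is also modified if it is the last one of a block whose successor has changed, and there are at most three such pieces. In each of them, the endpoint $Y_{l+1}\in D$ is replaced by another point of $D$. The piece lasts $r^2$ and moves by at most $2r$. So $\theta_{s'}^{x'}$ changes by at most $6r^3$ in norm, and $\Phi$ changes by at most $6Lr^3\bar w$. It follows that
\[
 \big|\EE[(\xi_1-\xi_i)\Phi\,;K=j]\big|\leq6Lr^3\,\EE[\bar w\,;K=j].
\]
Averaging over $i\leq j$ and summing over $j$, we obtain
\[
 |\EE[\xi_1\Phi]|\leq CLr^3w(x)+A\,\EE[\bar w\,;K=0]+A\,\EE\Big[\bar w\,\frac{|\xi_1+\dots+\xi_K|}{K}\,;K\geq1\Big].
\]
By Hölder's inequality and \eqref{fewblocks}, the second term is at most $CAw(x)\bar N^{-2/3}$. For the third, split according to $2^j\leq K<2^{j+1}$. By Burkholder's inequality, $\max_{i\leq2^{j+1}}|\xi_1+\dots+\xi_i|$ has $L^6$ norm at most $C2^{j/2}$. Hölder's inequality with exponents $6,6,3/2$ and \eqref{fewblocks} bound the third term by
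\[
 CAw(x)\sum_{j\geq0}2^{-j/2}\Big(1\wedge\frac{2^j}{\bar N}\Big)^{2/3}\leq CAw(x)\bar N^{-1/2}.
\]
This proves \eqref{osc}.

\step{4} we conclude. By \eqref{freeze}, it remains to bound the partial derivatives of order $q$ of $H_{r^2}[P_{s'}\phi(\nu,\cdot)]$, uniformly in $\nu$. Such a derivative is the convolution with a kernel $\partial^{\beta_1}p\otimes\dots\otimes\partial^{\beta_n}p$, where $\sum_i|\beta_i|=q$. Choose $k$ with $\beta_k\neq0$. Let $\varrho$ be a fixed smooth probability density, rescaled so as to be supported in $D$, and write
\[
 \partial^{\beta_k}p=\int_{\R^d}\partial^{\beta_k}[p\,\varrho(\cdot-a)]\,\dr a .
\]
The function $\partial^{\beta_k}[p\,\varrho(\cdot-a)]$ has zero integral, is supported in $a+D$, and is bounded by $Cr^{-|\beta_k|-2d}\e^{-|a|^2/(4r^2)}$. Apply \eqref{osc} to it with the other particles fixed, then integrate over $a$ and over the other particles. This gives the bound $Cw\,r^{-q}(Lr^3+A\bar N^{-1/2})$.
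\end{proof}

\subsection{General moduli}

\begin{proposition}\label{prop_mod}
Let $q\in\{1,2\}$, assume \eqref{Dq}, and let $\phi\in\mathrm C^\omega(A)$. Then $P_s\phi$ and its derivatives in $x$ up to order $q$ exist and are continuous on $(0,T]\times\E$, and
\[
 |\nabla^qP_s\phi|\leq CAs^{-q/2}w .
\]
Identity \eqref{id1} holds, and so does \eqref{id2} if $q=2$. If $q=2$ and $\phi\in\mathrm C^{\omega,\eta}(A)$, then $|\nabla^2P_s\phi|\leq CAs^{\eta/2-1}w$.
\end{proposition}

\begin{proof}
Take $\phi_j$ from Proposition \ref{prop_approx}. Then $\phi_{j+1}-\phi_j\in\Lip(A\omega(\ell_j),9A\lambda_j)$. Let $J\geq0$ be the least index with $r_J\leq\sqrt s$. For $j\geq J$, we have $N(r_j)\leq Cs^{-1/2}N(r_j/\sqrt s)$ and $\omega(\ell_j)=\lambda_jr_j^3N(r_j)^{1/2}$. Proposition \ref{prop_rec} with $r=r_j$ thus gives
\begin{equation}\label{tail}
 |\nabla^qP_s(\phi_{j+1}-\phi_j)|\leq CAs^{-1/4}\lambda_jr_j^{3-q}\,w .
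\end{equation}
By \eqref{series}, the functions $w^{-1}\nabla^iP_s\phi_j$, $0\leq i\leq q$, converge uniformly on $[s_0,T]\times\E$ for each $s_0>0$. Differentiability, continuity and the identities therefore follow from Proposition \ref{prop_freeze}.

Since $\sqrt s\leq Cr_J$ and the sequence $\lambda_jr_j^{3-q}$ is bounded, \eqref{freeze} with $r=\sqrt s$ gives
\[
 |\nabla^qP_s\phi_J(\nu,y)|\leq CAw(y)+\big|\nabla^qH_s[\phi_J(\nu+s\bd_y,\cdot)](y)\big|.
\]
The last term is at most $CAs^{-q/2}w(y)$. If $\phi\in\mathrm C^{\omega,\eta}(A)$, it is at most $CAs^{(\eta-q)/2}w(y)$, as one sees by subtracting the value at $y$ inside the bracket. Adding the sum of \eqref{tail} over $j\geq J$ completes the proof.
\end{proof}

\subsection{Optimality of the estimates}

Let $\mathrm C_b^\omega$ be the Banach space of functions $G:\M\to\R$ for which
\[
 \sup|G|+\sup_{\nu\neq\nu'}\frac{|G(\nu)-G(\nu')|}{\omega(\|\nu-\nu'\|)}<\infty .
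\]
We write $\partial_1$ for the derivative in the first coordinate of the first particle.

\begin{proposition}\label{prop_lower}
If \eqref{Dq} fails, there are Lipschitz functions $G_J$, bounded in $\mathrm C_b^\omega$, such that $\partial_1^qP_TG_J(0,0)\to\infty$.
\end{proposition}

\begin{proof}
\textit{Step 1:} we work at one scale $r=r_j$. Fix $\chi\in C_c^\infty(\R^d)$ with $\chi(y)=|y|^2/d$ on the unit ball. For $a=\epsilon_1N(r)^{-1/2}$, set
\[
 U(y)=\frac{a}{2r^2}(\Delta\chi)(y/r),\qquad v(s,y)=\EE\exp\Big(\mathrm i\int_0^sU(y+B^1_\sigma)\,\dr\sigma\Big).
\]
By Itô's formula for $a\chi(\cdot/r)$,
\[
 \EE\Big|\int_0^TU(y+B^1_\sigma)\,\dr\sigma\Big|\leq Ca+\frac{Ca}{r}\Big(\int_0^T1\wedge\frac{r^d}{\sigma^{d/2}}\,\dr\sigma\Big)^{1/2}\leq CaN(r)^{1/2}.
\]
We can thus fix $\epsilon_1>0$, independently of $r$, so that $|v(T,y)-1|\leq1/2$ for all $y$.

The Feynman-Kac formula gives $\frac12\Delta v=\partial_sv-\mathrm iUv$, and $|\partial_sv(T,y)|\leq\EE|U(y+B^1_T)|\leq Car^{d-2}$. On the ball $D$ of radius $r$, we have $U=ar^{-2}$. Hence, for $j$ larger than some $j_0$,
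\[
 \Delta\operatorname{Im}v(T,\cdot)\leq-\tfrac12ar^{-2}\quad\text{on }D.
\]
It follows that $|\partial_{y_i}^qv(T,y)|\geq ar^{-q}/C$ for some point $y$ and some coordinate $i$. This is immediate for $q=2$, and follows from the divergence theorem on $D$ for $q=1$. After translating $U$ and permuting its variables, we may assume that $y=0$ and $i=1$.

The image of $\nu\mapsto\e^{\mathrm i\langle\nu,U\rangle}$ by $P_T$, evaluated at $(0,x)$, is $\prod_kv(T,x^k)$. Also, $U$ and $\nabla U$ are bounded by $Car^{-3}\leq C/\ell_j$. For a suitable phase $\vartheta$, the function $F_j(\nu)=\cos(\langle\nu,U\rangle+\vartheta)$ therefore satisfies
\[
 |F_j(\nu)-F_j(\nu')|\leq C\Big(1\wedge\frac{\|\nu-\nu'\|}{\ell_j}\Big),\qquad\partial_1^qP_TF_j(0,0)\geq\frac{r_j^{3-q}}{C\ell_j}.
\]

\step{2} we add the scales. Let $\omega'$ be the right derivative of $\omega$. For $j>j_0$, set $\pi_j=\omega'(\ell_j)-\omega'(\ell_{j-1})\geq0$, and let $G_J=\sum_{j_0<j\leq J}\pi_j\ell_jF_j$. For every $b>0$,
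\[
 \sum_{j>j_0}\pi_j(b\wedge\ell_j)=\int_0^b\sum_{j>j_0}\pi_j\bm1_{\{\ell_j>\ell\}}\,\dr\ell\leq\int_0^b\omega'(\ell)\,\dr\ell=\omega(b).
\]
Hence $(G_J)$ is bounded in $\mathrm C_b^\omega$, and it remains to show that $\sum_j\pi_jr_j^{3-q}=\infty$. We have $\omega(\ell_j)\leq\sum_{i\geq j}\ell_i\,\omega'(\ell_{i+1})$, and $r_j^{3-q}/\ell_j$ grows at least by a factor $\sqrt2$ at each step. Therefore
\[
 \sum_{j\geq0}\lambda_jr_j^{3-q}\leq C\sum_{i\geq0}r_i^{3-q}\omega'(\ell_{i+1})\leq C\omega'(\ell_{j_0})+C\sum_{j>j_0}\pi_jr_j^{3-q}.
\]
The left-hand side is infinite by \eqref{series}.
\end{proof}

\section{The control problem}\label{sec4}

Let $f:\E\to\R$ and $g:\E\to(-\infty,\infty]$ be Borel, and let $z=(t,\nu,x)\in[0,T)\times\E$. To a continuous path $(X_s)_{s\leq T-t}$ starting at $x$, we associate
\[
 \mu_s=\nu+\int_0^s\bd_{X_\sigma}\dr\sigma,\qquad\Psi_z(X)=g(\mu_{T-t},X_{T-t})+\int_0^{T-t}f(\mu_s,X_s)\,\dr s,
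\]
with $\Psi_z(X)=+\infty$ if the integral does not converge absolutely. We abbreviate $\Psi_z(x+B)$ to $\Psi_z$, and set
\[
 u(z)=\EE[\e^{-\Psi_z}],\qquad c(z)=-\log u(z).
\]
Let $\PP_x$ be the law of $x+B$. If $0<u(z)<\infty$, the Gibbs measure $\QQ_z$ is the law with density $\e^{-\Psi_z(\cdot)}/u(z)$ with respect to $\PP_x$. We say that $z$ has \emph{finite entropy} if moreover the relative entropy $\Ent(\QQ_z|\PP_x)$ is finite. This amounts to $\EE[\Psi_z^-\e^{-\Psi_z}]<\infty$.

A \emph{control} is a progressively measurable process $\alpha$ with $\EE\int_0^{T-t}|\alpha_s|^2\dr s<\infty$, on some filtered probability space carrying a Brownian motion $W$. Its trajectory and its cost are
\[
 X_s=x+\int_0^s\alpha_\sigma\,\dr\sigma+W_s,\qquad J_z(\alpha)=\EE\Big[\Psi_z(X)+\frac12\int_0^{T-t}|\alpha_s|^2\dr s\Big].
\]
A \emph{feedback} is a Borel map $\gamma:[0,T)\times\E\to(\R^d)^n$. It is \emph{optimal from $z$} if the equation
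\begin{equation}\label{closed}
 X_s=x+\int_0^s\gamma(t+\sigma,\mu_\sigma,X_\sigma)\,\dr\sigma+W_s,\qquad\mu_s=\nu+\int_0^s\bd_{X_\sigma}\dr\sigma
\end{equation}
has a weak solution whose drift is a control of minimal cost.

\paragraph{Föllmer's drift.} We use two known facts, see \cite{Follmer} and \cite[Proposition 1 and Theorem 2]{Lehec}.
\begin{enumerate}[label=(F\arabic*)]
 \item The law $\mathbb L$ of the trajectory of a control $\alpha$ satisfies $\Ent(\mathbb L|\PP_x)\leq\frac12\EE\int|\alpha_s|^2\dr s$.
 \item If $\Ent(\QQ|\PP_x)<\infty$, the canonical space carries a progressively measurable process $a$ such that $X-x-\int_0^\cdot a_s\dr s$ is a $\QQ$-Brownian motion and $\Ent(\QQ|\PP_x)=\frac12\EE_\QQ\int|a_s|^2\dr s$.
\end{enumerate}
By (F1), finite entropy is necessary for $\QQ_z$ to be the law of a controlled trajectory. Define
\begin{equation}\label{feedback}
 \alpha^*(z)=\lim_{j\to\infty}\frac{j\,\EE[B_{1/j}\,\e^{-\Psi_z}]}{u(z)}
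\end{equation}
when $0<u(z)<\infty$, the expectations exist for large $j$, and the limit exists. Set $\alpha^*(z)=0$ otherwise. This is a Borel function.

\begin{theorem}\label{thm_borel}
Let $z$ have finite entropy. Then the minimal cost is $c(z)$, every optimal trajectory has law $\QQ_z$, and $\alpha^*$ is optimal from $z$. For $\gamma=\alpha^*$, uniqueness in law holds among the solutions of \eqref{closed} whose drift is a.s.\ square integrable on compact subsets of $[0,T-t)$.
\end{theorem}

\begin{proof}
\textit{Step 1:} we compute the minimal cost. Let $\mathbb L$ be the law of the trajectory of a control $\alpha$. By (F1), the entropy inequality and $u(z)<\infty$, the function $\Psi_z^-$ is $\mathbb L$-integrable. So $J_z(\alpha)$ is well defined, and
\[
 J_z(\alpha)\geq\int\Psi_z\,\dr\mathbb L+\Ent(\mathbb L|\PP_x)=c(z)+\Ent(\mathbb L|\QQ_z).
\]
The process $a$ given by (F2) for $\QQ=\QQ_z$ has cost $c(z)$. This proves the first two claims.

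\step{2} we identify $a$ with $\alpha^*$. By the Hardy-Littlewood inequality, $\sup_jj\int_s^{s+1/j}|a_\sigma|\dr\sigma$ belongs to $L^2(\dr s\otimes\QQ_z)$, where $a$ is extended by $0$. Lebesgue's differentiation theorem and conditional dominated convergence show that, for a.e.\ $s$ and $\QQ_z$-a.s.,
\[
 j\,\EE_{\QQ_z}[X_{s+1/j}-X_s\,|\,\mathcal F_s]=\EE_{\QQ_z}\Big[j\int_s^{s+1/j}a_\sigma\,\dr\sigma\,\Big|\,\mathcal F_s\Big]\longrightarrow a_s .
\]
Let $z_s=(t+s,\mu_s,X_s)$. The weight $\e^{-\Psi_z(X)}$ is the product of an $\mathcal F_s$-measurable factor and $\e^{-\Psi_{z_s}(X_{s+\cdot})}$. By the Markov property and Bayes' formula, $\QQ_z$-a.s.\ we have $0<u(z_s)<\infty$, and the conditional law of $X_{s+\cdot}$ is $\QQ_{z_s}$. The left-hand side above is thus the $j$th term of \eqref{feedback} at $z_s$. Hence $a_s=\alpha^*(z_s)$ almost everywhere, and $\alpha^*$ is optimal.

\step{3} we prove uniqueness. Let $\tau_j$ be the first time at which $\int_0^s|\alpha^*(z_\sigma)|^2\dr\sigma\geq j$ or $s\geq T-t-1/j$. By Girsanov's theorem, the law of a solution up to $\tau_j$ has density
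\[
 \exp\Big(\int_0^{\tau_j}\alpha^*(z_s)\cdot\dr X_s-\frac12\int_0^{\tau_j}|\alpha^*(z_s)|^2\dr s\Big)
\]
with respect to $\PP_x$. Since $\tau_j\to T-t$ a.s.\ for the solutions considered, their law is determined.
\end{proof}

\begin{remark}
If $\Psi_z$ is bounded from above, the Boué-Dupuis formula \cite{BD} shows that $c(z)$ is also the infimum over controls adapted to the Brownian filtration, which is the formulation of \eqref{problem} used in \cite{BCT}. This covers the setting of \cite{BCT} and that of Section \ref{sec5}.
\end{remark}

\paragraph{The HJB equation.} A rough cost need not have a derivative in the measure. We therefore read the first order part $\partial_t+\mathrm D_\mu$ of the equation of \cite{BCT} as a single directional derivative,
\[
 \mathcal Dc(t,\nu,x)=\lim_{\varepsilon\downarrow0}\frac{c(t+\varepsilon,\nu+\varepsilon\bd_x,x)-c(t,\nu,x)}{\varepsilon}.
\]
This is Dupire's horizontal derivative, as in \cite{BT}. We call $c$ a \emph{classical solution} if $c$, $\mathcal Dc$, $\nabla c$ and $\nabla^2c$ exist and are continuous on $[0,T)\times\E$, and satisfy
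\begin{equation}\label{hjb}
 \mathcal Dc+\tfrac12\Delta c+f=\tfrac12|\nabla c|^2 .
\end{equation}

\begin{assumption}\label{assump}
The costs $f,g:\E\to\R$ are Borel. For each $M$ there is $\kappa$ such that, for all $x$ and all $\nu,\nu'$ of mass at most $M$, we have $|f(\nu,x)|\leq\kappa$, $|g(\nu,x)|\leq\kappa(1+|x|)$ and
\[
 |f(\nu,x)-f(\nu',x)|+|g(\nu,x)-g(\nu',x)|\leq\kappa\,\omega(\|\nu-\nu'\|).
\]
\end{assumption}

Under this assumption, every $z$ has finite entropy. No continuity in $x$ is required, which is why the terminal time is excluded below. The costs of \cite{BCT} satisfy the assumption with $\omega(\ell)=\ell$ and are Lipschitz in $x$.

\begin{theorem}\label{thm_main}
Let $d,n\geq1$ and $T>0$, and let $\omega$ be a modulus.
\begin{enumerate}[label=(\roman*)]
 \item Suppose that $(\mathrm D_1)$ and Assumption \ref{assump} hold. Then $c$ is differentiable in $x$, and $\alpha^*=-\nabla c$ is continuous on $[0,T)\times\E$. From every $z$, equation \eqref{closed} with this feedback has a weak solution, unique in law. It is optimal and has law $\QQ_z$.
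 \item Suppose that $(\mathrm D_2)$ and Assumption \ref{assump} hold, and that $f$ is Hölder continuous in $x$, uniformly over measures of bounded mass. Then $c$ is a classical solution of \eqref{hjb}.
 \item Suppose that \eqref{Dq} fails, where $q\in\{1,2\}$. Then there is $g\in\mathrm C_b^\omega$ such that, with $f=0$, the function $c(0,0,\cdot)$ is not $q$ times differentiable at $0$. If $q=1$, one can choose $g$ so that, in addition, no feedback which is optimal from $(0,0,0)$ is bounded near this point.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1:} we prove the regularity claimed in (i) and (ii). The radial retraction $\nu\mapsto(1\wedge M/\|\nu\|)\nu$ is $2$-Lipschitz. Composing the costs with it does not change $\Psi_z$ when $\nu$ has mass at most $M-nT$. We may thus assume that the constants in the hypotheses do not depend on $M$. Then $\e^{-g}$, $u(t,\cdot)$ and $\phi^t:=fu(t,\cdot)$ belong to $\mathrm C^\omega(C)$, uniformly in $t$.

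Write $S=T-t$, $f_s=f(\nu+\theta_s^x,x+B_s)$ and $g_S=g(\nu+\theta_S^x,x+B_S)$. We have
\begin{equation}\label{pathwise}
 \e^{-\Psi_z}=\e^{-g_S}-\int_0^Sf_s\exp\Big(-g_S-\int_s^Sf_\sigma\,\dr\sigma\Big)\dr s .
\end{equation}
The Markov property gives Duhamel's formula
\begin{equation}\label{duhamel}
 u(t,\cdot)=P_{T-t}\e^{-g}-\int_t^TP_{t'-t}\phi^{t'}\,\dr t'.
\end{equation}
Under $(\mathrm D_1)$, Proposition \ref{prop_mod} shows that $\nabla P_{t'-t}\phi^{t'}$ is continuous in $(t,\nu,x)$ for $t<t'$, and bounded by $C(t'-t)^{-1/2}w$. We can thus differentiate under the integral. By uniform integrability, $u$ and $\nabla u$ are continuous on $[0,T)\times\E$. Moreover $|\nabla u(t,\cdot)|\leq C(T-t)^{-1/2}w$.

In case (ii), let $\eta$ be a Hölder exponent of $f$, and allow $C$ to depend on its Hölder constant. The last bound shows that $\phi^{t'}\in\mathrm C^{\omega,\eta}(C(T-t')^{-1/2})$. Hence
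\begin{equation}\label{hess}
 |\nabla^2P_{t'-t}\phi^{t'}|\leq C(T-t')^{-1/2}(t'-t)^{\eta/2-1}w,
\end{equation}
and the same argument shows that $\nabla^2u$ exists and is continuous.

\step{2} we identify the feedback. By \eqref{pathwise} and the Markov property,
\[
 \EE[B_\varepsilon\e^{-\Psi_z}]=\EE[B_\varepsilon\e^{-g_S}]-\int_\varepsilon^S\EE[B_\varepsilon\,\phi^{t+s}(\nu+\theta_s^x,x+B_s)]\,\dr s+O(\varepsilon^{3/2}).
\]
Divide by $\varepsilon$ and apply \eqref{id1}. The first term converges to $\nabla P_S\e^{-g}(\nu,x)$. The integrand converges to $\nabla P_s\phi^{t+s}(\nu,x)$, and it is bounded by
\[
 \frac{Cw(x)}{\varepsilon}\int_0^\varepsilon(s-\sigma)^{-1/2}\dr\sigma\leq Cw(x)s^{-1/2}.
\]
By \eqref{duhamel}, the limit is $\nabla u(z)$. So $\alpha^*=\nabla u/u=-\nabla c$ everywhere. Along any solution of \eqref{closed}, this drift is continuous on $[0,T-t)$, and (i) follows from Theorem \ref{thm_borel}.

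\step{3} we derive \eqref{hjb} in case (ii). Let $\nu_\sigma=\nu+\sigma\bd_x$ and $\varepsilon<T-t$. The function $\phi^{t'}$ is continuous, so \eqref{hess} allows us to extend \eqref{id2} to the endpoint. For $t'\in(t,t+\varepsilon]$, this gives
\[
 P_{t'-t}\phi^{t'}(\nu,x)=\phi^{t'}(\nu_{t'-t},x)+\frac12\int_0^{t'-t}\Delta P_{t'-t-\sigma}\phi^{t'}(\nu_\sigma,x)\,\dr\sigma .
\]
Insert this in \eqref{duhamel}, and apply \eqref{id2} to $\e^{-g}$ and to $\phi^{t'}$ for $t'>t+\varepsilon$. By Fubini's theorem,
\[
 u(t+\varepsilon,\nu_\varepsilon,x)-u(t,\nu,x)=\int_0^\varepsilon\big(fu-\tfrac12\Delta u\big)(t+\sigma,\nu_\sigma,x)\,\dr\sigma .
\]
Thus $\mathcal Du=fu-\frac12\Delta u$, which is continuous. Substituting $u=\e^{-c}$ gives \eqref{hjb}.

\step{4} we prove (iii). Let $e$ be the first basis vector of $(\R^d)^n$, and write $u_G=P_TG(0,\cdot)$. For $j>1/T$, consider the continuous linear forms on $\mathrm C_b^\omega$
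\begin{gather*}
 \Lambda^0_jG=j\,\EE[(e\cdot B_{1/j})\,G(\theta_T^0)],\qquad\Lambda^1_jG=j\big(u_G(e/j)-u_G(0)\big),\\
 \Lambda^2_jG=j^2\big(u_G(e/j)-2u_G(0)+u_G(-e/j)\big).
\end{gather*}
If $G$ is Lipschitz, Proposition \ref{prop_freeze} shows that they converge to $\partial_1u_G(0)$, $\partial_1u_G(0)$ and $\partial_1^2u_G(0)$ respectively. By Proposition \ref{prop_lower}, the sequence $(\Lambda^q_j)$ is unbounded in norm, and so is $(\Lambda^0_j)$ if $q=1$. By the Banach-Steinhaus theorem, for all $G$ in a residual set the sequence $(\Lambda^q_jG)$ is unbounded, and so is $(\Lambda_j^0G)$ if $q=1$.

Take such a $G$ of norm at most $1$, and set $g=-\log(2+G)\in\mathrm C_b^\omega$. Then $u(0,0,\cdot)=2+u_G$, so $c(0,0,\cdot)$ is not $q$ times differentiable at $0$.

Let now $q=1$, and suppose that a feedback is optimal from $z=(0,0,0)$ and bounded near $z$. Its trajectory $X$ has law $\QQ_z$. If $\tau$ is the exit time of $X$ from a small enough ball around $0$, then $\EE[X_{\varepsilon\wedge\tau}]=O(\varepsilon)$. Since $\QQ_z$ has a bounded density, Gaussian tail bounds give $\EE|X_\varepsilon-X_{\varepsilon\wedge\tau}|=o(\varepsilon)$. Hence $\Lambda_j^0G=u(z)\,j\,\EE[e\cdot X_{1/j}]$ is bounded, a contradiction.
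\end{proof}

\section{Application: controlling the exact volume of the sausage}\label{sec5}

Let $\bar D_1$ be the closed unit ball of $\R^d$. The sausage of $\nu$ is $\saus_\nu=\operatorname{supp}(\nu)+\bar D_1$. In this section $f=0$ and $g(\nu)=-m(\saus_\nu)$. This cost is Borel but not continuous, so Theorem \ref{thm_main} does not apply.

For $z=(t,\nu,x)$, write $s=T-t$ and, for $0\leq\tau<s$,
\[
 S^k_{\tau,s}=B^k([\tau,s])+\bar D_1,\qquad V_\tau=m\Big(\saus_\nu\cup\bigcup_{k=1}^n(x^k+S^k_{\tau,s})\Big).
\]
Then $\Psi_z=-V_0$. With $\Sigma=\sum_km(S^k_{0,T})$, we have
\begin{equation}\label{vol}
 m(\saus_\nu)\leq V_\tau\leq V_0\leq m(\saus_\nu)+\Sigma .
\end{equation}
The variable $\Sigma$ has exponential moments of all orders \cite{vdBT}, so every $z$ has finite entropy.

We use two facts on a set $S=F+\bar D_1$ with $F$ compact. Its boundary has finite Hausdorff measure $\Hd$ \cite{RW}, and its perimeter is at most $d\cdot m(S)$ \cite{Mennucci}. We write $\partial^*S$ for its reduced boundary and $\mathbf n$ for the outer unit normal. The uncovered boundary of particle $k$ is
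\[
 \Gamma^k=(x^k+\partial^*S^k_{0,s})\cap O^k,\qquad\text{where}\quad O^k=\R^d\setminus\Big(\saus_\nu\cup\bigcup_{i\neq k}(x^i+S^i_{0,s})\Big).
\]

\begin{theorem}\label{thm_sausage}
The value function is differentiable in $x$, and for all $z\in[0,T)\times\E$ and $1\leq k\leq n$,
\[
 \alpha^{k,*}(z)=-\nabla_{x^k}c(z)=\frac{1}{\EE[\e^{V_0}]}\,\EE\Big[\e^{V_0}\int_{\Gamma^k}\mathbf n\,\dr\Hd\Big].
\]
This feedback is bounded, and it is continuous for the pseudo-distance
\begin{equation}\label{pseudo}
 |t-t'|+m(\saus_\nu\triangle\saus_{\nu'})+|x-x'|.
\end{equation}
From every $z$, equation \eqref{closed} with this feedback has a weak solution, which is unique in law and optimal. For $z=(0,0,0)$, it has the law of the limit process of \cite[Theorem 23]{BCT}.
\end{theorem}

We prove the regularity and the formula separately.

\begin{proposition}\label{prop_saus1}
The function $u$ is differentiable in $x$, both $u$ and $\nabla u$ are continuous for \eqref{pseudo}, and $\alpha^*=\nabla u/u$.
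\end{proposition}

\begin{proof}
Let $a(s)=\EE\,m(S^1_{0,s})$. Since $S^1_{\tau,s}$ is a translate of a copy of $S^1_{0,s-\tau}$,
\[
 a(s)-a(s-\tau)=\EE\,m(S^1_{0,s}\setminus S^1_{\tau,s})=\EE\,m(S^1_{0,\tau}\setminus S^1_{\tau,s}).
\]
The right-hand side is non-increasing in $s$. Comparing with its values at $\tau,2\tau,\dots$ gives
\begin{equation}\label{increment}
 a(s)-a(s-\tau)\leq a(T)/\lfloor s/\tau\rfloor\leq C\tau/s .
\end{equation}
Hence $\EE[V_0-V_\tau]\leq C\tau/s$. By \eqref{vol} and Hölder's inequality,
\begin{equation}\label{forget}
 \|\e^{V_0}-\e^{V_\tau}\|_{L^{5/4}}\leq\e^{m(\saus_\nu)}\|\e^\Sigma\|_{L^{20}}\|1\wedge(V_0-V_\tau)\|_{L^{4/3}}\leq C\e^{m(\saus_\nu)}(\tau/s)^{3/4}.
\end{equation}
Set $u_\tau(z)=\EE[\e^{V_\tau}]=H_\tau[u(t+\tau,\nu,\cdot)](x)$. For $2\tau<s$,
\[
 (u_\tau-u_{2\tau})(t,\nu,\cdot)=H_\tau[(u-u_\tau)(t+\tau,\nu,\cdot)].
\]
By \eqref{forget}, its gradient is at most $C\e^{m(\saus_\nu)}s^{-3/4}\tau^{1/4}$. Summing over dyadic scales, we see that $u$ is differentiable in $x$ and that
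\begin{equation}\label{gradconv}
 |\nabla u(z)-\nabla u_\tau(z)|\leq C\e^{m(\saus_\nu)}s^{-3/4}\tau^{1/4}.
\end{equation}
By \eqref{increment} and the continuity of translations in $L^1(\R^d)$, the variable $V_0$ is continuous in probability for \eqref{pseudo}. By \eqref{vol}, $u$ is then continuous. So is $\nabla u_\tau$, by dominated convergence, and so is $\nabla u$, by \eqref{gradconv}.

Finally, $\nabla u_\tau(z)=\tau^{-1}\EE[B_\tau\e^{V_\tau}]$. By \eqref{forget}, this differs from $\tau^{-1}\EE[B_\tau\e^{V_0}]$ by $O(\tau^{1/4})$. The limit \eqref{feedback} thus exists and equals $\nabla u/u$.
\end{proof}

\begin{proposition}\label{prop_saus2}
For each $z$, each $k$ and each unit vector $e\in\R^d$, almost surely, the derivative of $V_0$ with respect to $x^k$ in the direction $e$ exists and equals $\int_{\Gamma^k}e\cdot\mathbf n\,\dr\Hd$.
\end{proposition}

\begin{proof}
Let $S=x^k+S^k_{0,s}$. When $x^k$ is replaced by $x^k+he$, the variable $V_0$ changes by
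\begin{equation}\label{sweep}
 m(O^k\cap(S+he))-m(O^k\cap S)=\int_0^h\int_{\partial^*S}\bm1_{O^k}(y+\sigma e)\,e\cdot\mathbf n(y)\,\Hd(\dr y)\,\dr\sigma .
\end{equation}
Indeed, the Gauss-Green formula gives this identity with a smooth test function in place of $\bm1_{O^k}$, and both sides define finite signed measures. The inner integral is continuous at $\sigma=0$ as soon as $\Hd(\partial S\cap\partial O^k)=0$. It is therefore enough to prove that this holds a.s.

We have
\[
 \partial S\subset(x^k+\partial\bar D_1)\cup\bigcup_{j>1/s}(x^k+\partial S^k_{1/j,s}).
\]
The set $\partial O^k$ is Lebesgue-null and independent of $B^k$. The set $S^k_{1/j,s}$ is the translate by $B^k_{1/j}$ of an independent sausage, and $B^k_{1/j}$ has a density. By Fubini's theorem, $x^k+\partial S^k_{1/j,s}$ a.s.\ meets $\partial O^k$ in an $\Hd$-null set.

If $|y-x^k|=1$, the particle a.s.\ enters the open unit ball around $y$ immediately, so that $y$ is interior to $S$. By Fubini's theorem again, $\partial S\cap(x^k+\partial\bar D_1)$ is a.s.\ $\Hd$-null.
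\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sausage}]
By \eqref{vol}, \eqref{sweep} and the perimeter bound, the difference quotients of $\e^{V_0}$ in $x^k$ are dominated by $d\,\Sigma\,\e^{m(\saus_\nu)+\Sigma}$. We can thus differentiate under the expectation, and Propositions \ref{prop_saus1} and \ref{prop_saus2} give the formula and the continuity. Since $u(z)\geq\e^{m(\saus_\nu)}$, we also get $|\alpha^{k,*}|\leq d\,\EE[\Sigma\e^\Sigma]$. Existence, uniqueness in law and optimality now follow from Theorem \ref{thm_borel}. Finally, the limit law found in \cite[Theorem 23]{BCT} is $\QQ_{(0,0,0)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K.~B. Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.}, 245:493--501, 1978.

\bibitem{BCT} L.~Béthencourt, R.~Catellier, and E.~Tanré. Brownian particles controlled by their occupation measure. arXiv:2404.06960, 2024.

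\bibitem{BLT} B.~Bouchard, G.~Loeper, and X.~Tan. Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability. arXiv:2107.01956, 2021.

\bibitem{BT} B.~Bouchard and X.~Tan. On the regularity of solutions of some linear parabolic path-dependent PDEs. arXiv:2310.04308, 2023.

\bibitem{BD} M.~Boué and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26(4):1641--1659, 1998.

\bibitem{Follmer} H.~Föllmer. Time reversal on Wiener space. In \emph{Stochastic processes -- mathematics and physics}, Lecture Notes in Math. 1158, pages 119--129. Springer, 1986.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincaré Probab. Stat.}, 49(3):885--899, 2013.

\bibitem{Lunardi} A.~Lunardi. Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\R^n$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 24(1):133--164, 1997.

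\bibitem{Mennucci} A.~C.~G. Mennucci. On perimeters and volumes of fattened sets. \emph{Int. J. Math. Math. Sci.}, 2019.

\bibitem{Nummelin} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43(4):309--318, 1978.

\bibitem{RW} J.~Rataj and S.~Winter. On volume and surface area of parallel sets. \emph{Indiana Univ. Math. J.}, 59(5):1661--1685, 2010.

\bibitem{STZ} H.~M. Soner, V.~Tissot-Daguette, and J.~Zhang. Controlled occupied processes and viscosity solutions. arXiv:2411.12080, 2024.

\bibitem{Tissot} V.~Tissot-Daguette. Occupied processes: Going with the flow. arXiv:2311.07936, 2023.

\bibitem{vdBT} M.~van den Berg and B.~Tóth. Exponential estimates for the Wiener sausage. \emph{Probab. Theory Related Fields}, 88(2):249--259, 1991.

\bibitem{Wang} X.-J. Wang. Schauder estimates for elliptic and parabolic equations. \emph{Chinese Ann. Math. Ser. B}, 27(6):637--642, 2006.

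\end{thebibliography}

\end{document}
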